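\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\ff{\mathfrak f}
\def\cA{\mathcal A}
\def\cT{\mathcal T}
\def\one{\mathbf 1}
\def\conv{\operatorname{conv}}
\let\epsilon=\varepsilon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Foldable triangulations of multiples of polytopes]
{Foldable unimodular triangulations of multiples of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangulation of a $d$-dimensional polytope is foldable if its
vertices can be properly colored with $d+1$ colors. We prove that
every lattice polytope has a multiple with a regular foldable
unimodular triangulation. In fact, every unimodular triangulation has
a foldable unimodular refinement after a dilatation whose factor is
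polynomial in $d$. The same holds for simplicial complexes, for which
we also give a linear lower bound. The refinement is obtained by
reading a sorting network as a sequence of edge bisections.
\end{abstract}

\maketitle

\section{Statement of results}\label{main}

By a \emph{lattice polytope} we mean the convex hull of finitely many
points of $\ZZ^n$. A lattice simplex $\conv(v_0,\dots,v_e)$ is
\emph{unimodular} if the vectors $v_i-v_0$ generate the group of all
lattice points in their linear span. A triangulation is
\emph{unimodular} if all its simplices are. It is \emph{regular} if
its maximal simplices are the domains of linearity of a convex
function, and \emph{flag} if every set of pairwise adjacent vertices
spans a simplex.

A \emph{coloring} of a triangulation assigns colors to the vertices
so that adjacent vertices get different colors. In dimension $d$ one
needs at least $d+1$ colors. If $d+1$ colors suffice, then the
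triangulation is called \emph{foldable} (or \emph{balanced}). Thus a
foldable unimodular triangulation of $P$ folds $P$ onto a single
unimodular simplex, by a continuous map each of whose pieces is an
isomorphism of affine lattices.

Triangulations that are at once regular, foldable and unimodular are
the input of several constructions in real algebraic geometry.
Soprunova and Sottile \cite{SS} derive from them lower bounds for the
number of real solutions of sparse polynomial systems, and Bihan,
Santos and Spaenlehauer \cite{BSS} use them to construct systems with
many positive solutions. They have been found for special classes of
polytopes, such as order polytopes, alcoved polytopes and certain
products; see the papers just cited and Joswig and Witte \cite{JW}.
The planar case is studied by Joswig and Ziegler \cite{JZ}.

For arbitrary lattice polytopes the basic existence result is the
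theorem of Knudsen, Mumford and Waterman \cite[Ch.~III]{KKMS}:
\emph{for every lattice polytope $P$ there is an integer $a\ge1$ such
that $aP$ has a regular unimodular triangulation}. It has been made
effective by Haase, Paffenholz, Piechnik and Santos \cite{HPPS}, and
Liu \cite{Li} has shown that all sufficiently large multiples of $P$
have unimodular triangulations. These results say nothing about
colorings, and the standard subdivisions do not fill the gap. The
barycentric subdivision is foldable, but destroys unimodularity. The
edgewise subdivision of a multiple preserves unimodularity, but also
the obstructions to foldability. For example, the only unimodular
triangulation of
$$
\conv\bigl((1,0),(0,1),(-1,-1)\bigr)
$$
has an interior vertex of degree $3$. So do all its edgewise
subdivisions, and none of them is foldable.

It seems to have been open whether the theorem of Knudsen, Mumford
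and Waterman holds for foldable triangulations. We show that it does.

\begin{theorem}\label{tmain}
\leavevmode
\begin{itemize}
\item[(a)] Every lattice polytope $P$ has a multiple $cP$, $c\ge1$ an
integer, with a regular, flag, foldable, unimodular triangulation.
\item[(b)] For every $d\ge1$ there is a positive integer
$b_d\le(d+1)^{O(1)}$ with the following property. If $\cT$ is a
unimodular triangulation of a $d$-dimensional lattice polytope $P$ and
$c$ is a positive multiple of $b_d$, then $c\cT$ has a flag, foldable,
unimodular refinement. The refinement is regular if $\cT$ is.
\end{itemize}
\end{theorem}

Part (a) follows from (b) and the theorem of Knudsen, Mumford and
Waterman. Part (b) is a special case of a result on abstract
simplicial complexes, for which we need some notation.

For $x\in\RR_+^n$ set $|x|=x_1+\dots+x_n$, and let $S(x)$ be the
support of $x$. The indicator vector of $S\subset\{1,\dots,n\}$ is
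denoted by $\one_S$. Let $K$ be a simplicial complex on
$\{1,\dots,n\}$ and $c\ge1$ an integer. For a face $F$ of $K$ we set
$$
cF=\{x\in\RR_+^n: S(x)\subset F,\ |x|=c\},\qquad\text{and}\qquad
cK=\bigcup_{F\in K}cF.
$$
Every triangulation of $cK$ induces one on each $cF$. It is called
\emph{regular} if there is a function on $cK$ whose restriction to
each $cF$ is convex and has the maximal simplices of the induced
triangulation as its domains of linearity.

\begin{theorem}\label{tcomplex}
Suppose that there is a sorting network of depth $r$ on
$\binom{d+2}2$ inputs, and let $c=2^{r+1}m$ with an integer
$m\ge d+1$. Then, for every simplicial complex $K$ of dimension
$\le d$, there is a regular, flag, unimodular triangulation of $cK$
with a coloring in which the vertices in $cF$ have the colors
$0,\dots,\dim F$ for every nonempty face $F$ of $K$.
\end{theorem}

Sorting networks are recalled in Section \ref{upper}. By a theorem of
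Ajtai, Koml\'os and Szemer\'edi one can take $r=O(\log(d+1))$.

\begin{remark}\label{transfer}
Theorem \ref{tcomplex} implies Theorem \ref{tmain}(b), with
$b_d=2^{r+1}(d+1)$. To see this, let $v_1,\dots,v_n$ be the vertices
of $\cT$, and let $K$ be the underlying complex. The map
$x\mapsto\sum x_iv_i$ sends $cK$ bijectively onto $cP$. On each $cF$
it is an isomorphism of affine lattices, because $\cT$ is unimodular.
So unimodular triangulations of $cK$ are the same as unimodular
refinements of $c\cT$. If $g$ and $h$ are functions showing the
regularity of $c\cT$ and of the triangulation of $cK$, then
$g+\epsilon h$ shows the regularity of the refinement for small
$\epsilon>0$.
\end{remark}

Let $\ff_d$ be the smallest positive integer such that $cK$ has a
foldable unimodular triangulation for all $d$-dimensional complexes
$K$ and all positive multiples $c$ of $\ff_d$. This number cannot be
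bounded independently of $d$:

\begin{theorem}\label{tbounds}
For all $d\ge1$ one has
$$
\frac d2+1\le\ff_d\le\min\bigl(2^d,(d+1)^{O(1)}\bigr).
$$
If $d$ is odd, then $\ff_d$ is even.
\end{theorem}

\begin{remark}\label{remark}
(a) The exponent in the polynomial bound is that of the best
available sorting networks, and is very large. For small $d$ the
bound $2^d$ is the better one.

(b) We do not prove that \emph{all} sufficiently large multiples of a
lattice polytope have foldable unimodular triangulations. For
complexes the corresponding statement is false (Proposition
\ref{parity}). A proof for polytopes would therefore have to use more
than a subdivision rule for the individual simplices.

(c) The colored triangulations of Theorem \ref{tcomplex} omit the
color $d$ on the boundary of $cP$. Consequently their $d$-simplices
are paired across the facets opposite to the vertices of color $0$,
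and their signature in the sense of \cite{SS} is zero. We obtain no
information on how large the signature can be.

(d) In the toric degeneration defined by a regular unimodular
triangulation of a polytope, taken as the cross-section of a fan, the
vertices correspond to the components of the semistable special fiber
\cite[Ch.~II]{KKMS}. Foldability says that this fiber is a sum of only
$d+1$ smooth, possibly disconnected, divisors.
\end{remark}

The proof of Theorem \ref{tcomplex} has two parts. In Section
\ref{halving} we show that doubling a colored triangulation allows one
to perform many comparisons between colors simultaneously. In Section
\ref{few} we reduce the number of colors to $\binom{d+2}2$,
independently of $K$, at the cost of a factor $d+1$. The two parts are
combined in Section \ref{upper}.

\section{Bisection of colored edges}\label{halving}

In this section the colors are $0,\dots,N$. For colors $i\neq j$ and
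a set $A$ of colors we define
$$
\gamma_{ij}(A)=
\begin{cases}
(A\setminus\{j\})\cup\{i\}&\text{if $j\in A$ and $i\notin A$},\\
A&\text{otherwise.}
\end{cases}
$$
A \emph{round} is a sequence $(i_1,j_1),\dots,(i_N,j_N)$ of pairs of
colors such that
\begin{itemize}
\item[(i)] $j_1,\dots,j_N$ is a permutation of $1,\dots,N$,
\item[(ii)] $i_t\notin\{j_1,\dots,j_t\}$ for all $t$.
\end{itemize}
It acts on sets of colors by
$\Gamma=\gamma_{i_Nj_N}\circ\dots\circ\gamma_{i_1j_1}$.

We set $L_c=\{x\in\ZZ^n: x_1+\dots+x_n\in c\ZZ\}$. A lattice simplex
$\sigma\subset cK$ is unimodular if and only if its vertices form a
basis of $L_c\cap\RR\sigma$, where $\RR\sigma$ is the linear span of
$\sigma$.

\begin{lemma}\label{key}
Let $\cT$ be a unimodular triangulation of $cK$, colored by
$0,\dots,N$, and let $\Gamma$ be the action of a round. Then $2\cT$
has a unimodular refinement $\cT'$, colored by $0,\dots,N$, with the
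following property: if $\sigma\in\cT$ has the set of colors $A$, then
every simplex of $\cT'$ that lies in $2\sigma$ and has the dimension
of $\sigma$ has the set of colors $\Gamma(A)$.

If $\cT$ is regular, then so is $\cT'$, and if $\cT$ is flag, then so
is $\cT'$.
\end{lemma}

\begin{proof}
We pass to the fan $\Sigma_0$ of the cones $\RR_+\sigma$,
$\sigma\in\cT$, and call $|x|/c$ the \emph{degree} of $x$. We will
construct successive refinements $\Sigma_1,\dots,\Sigma_N$ of
$\Sigma_0$, with colored generators, such that $\Sigma_t$ satisfies
the following conditions:
\begin{itemize}
\item[(a)] The generators of each cone $C$ have distinct colors and
form a basis of $L_c\cap\RR C$.
\item[(b)] A generator has degree $2$ if its color is among
$j_1,\dots,j_t$, and degree $1$ otherwise.
\item[(c)] If $\sigma\in\cT$ has the set of colors $A$, then each cone
of full dimension in $\RR_+\sigma$ has the set of colors
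$\gamma_{i_tj_t}\circ\dots\circ\gamma_{i_1j_1}(A)$.
\end{itemize}
They hold for $t=0$. Suppose that $\Sigma_{t-1}$ has been constructed,
and write $(i,j)=(i_t,j_t)$. By the definition of a round, the
generators of colors $i$ and $j$ have degree $1$.

Consider the $2$-dimensional cones whose generators $v,w$ have the
colors $i,j$. No cone of $\Sigma_{t-1}$ contains two of them. For each
of them we perform the stellar subdivision at $v+w$. Then we change
the color of \emph{all} old generators of color $j$ to $i$, and give
the color $j$ to the new generators $v+w$. This defines $\Sigma_t$.

Let $C\in\Sigma_{t-1}$ have the set of colors $B$. If
$\{i,j\}\not\subset B$, then $C$ is not subdivided, and its set of
colors becomes $\gamma_{ij}(B)$. Otherwise $C$ is cut into two cones,
in which $v$ and $w$, respectively, is replaced by $v+w$. In both of
them the remaining one of $v,w$ has color $i$, and $v+w$ has color
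$j$. So both have the set of colors $B=\gamma_{ij}(B)$. This proves
(a) and (c), and (b) is clear.

Now let $\cT'$ consist of the intersections of the cones of $\Sigma_N$
with $2cK$. In $\Sigma_N$ only the generators of color $0$ have degree
$1$, and a cone $C$ has at most one such generator $v$. The vertices
of $C\cap2cK$ are the generators of degree $2$, together with $2v$ if
$v$ exists. By (a) they form a basis of the group of elements of even
degree in $L_c\cap\RR C$, that is, of $L_{2c}\cap\RR C$. Therefore
$\cT'$ is unimodular. It inherits the coloring of $\Sigma_N$.

Finally, $\cT'$ arises from $2\cT$ by a sequence of stellar
subdivisions of edges. Such a subdivision preserves regularity: one
slightly lowers the value of the function at the new vertex.

It also preserves the flag property. Let $u$ be the new vertex on the
edge $vw$, and let $Q$ be a set of pairwise adjacent vertices after
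the subdivision. Then $Q$ does not contain both $v$ and $w$. If
$u\notin Q$, then $Q$ spans an old simplex that has not been
subdivided. If $u\in Q$, then the elements of
$(Q\setminus\{u\})\cup\{v,w\}$ were pairwise adjacent before the
subdivision. They spanned a simplex, and $Q$ spans a face of one of
its two halves.
\end{proof}

\begin{remark}
Edge bisections governed by labels of the vertices are a standard
device in the refinement of finite element meshes; see Stevenson
\cite{Ste} and Diening, Gehring and Storn \cite{DGS}. For the relation
between edge subdivisions and flag complexes see Lutz and Nevo
\cite{LN}. The additional requirement here is unimodularity after a
single doubling, and conditions (i) and (ii) are designed to meet it.
\end{remark}

\section{Triangulations with few colors}\label{few}

The number of colors needed for $K$ itself is not bounded in terms of
$\dim K$. The next proposition removes this dependence on $K$.

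\begin{proposition}\label{quad}
Let $\dim K\le d$ and let $m\ge d+1$ be an integer. Then $mK$ has a
regular, flag, unimodular triangulation that can be colored with
$\binom{d+2}2$ colors.
\end{proposition}

In the triangulation that we construct, the supports of the vertices
of each simplex form a chain. Vertices with equal support are arranged
as in the edgewise subdivision, which we describe by Sturmfels'
sorting \cite[Ch.~14]{St}. Vertices with different supports are
arranged by a staircase rule. Related triangulations of semidirect
products can be found in \cite{HPPS}.

Set $\cA=mK\cap\ZZ^n$, and for $p\in\cA$ let
$$
\bar p=p-\one_{S(p)}\in\ZZ_+^n.
$$
The partial sums of a vector $x$ are denoted by
$s_b(x)=x_1+\dots+x_b$, $0\le b\le n$. We say that $p,q\in\cA$ are
\emph{compatible} if, possibly after exchanging $p$ and $q$, one of
the following conditions holds:
\begin{itemize}
\item[(C1)] $S(\bar q)\subset S(p)\subsetneq S(q)$, and $i\le j$ for
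all $i\in S(\bar p)$ and $j\in S(\bar q)$;
\item[(C2)] $S(p)=S(q)$, and $s_b(p-q)\in\{0,1\}$ for all $b$.
\end{itemize}
In particular, every point is compatible with itself.

\begin{lemma}\label{unique}
Let $k\ge1$. Every lattice point $x\in kmK$ is the sum of $k$ pairwise
compatible elements of $\cA$, and these are unique up to their order.
\end{lemma}

\begin{proof}
We start with the uniqueness. Let $x=p_1+\dots+p_k$ with pairwise
compatible summands, enumerated so that the supports $S_a=S(p_a)$
satisfy $S_1\subset\dots\subset S_k$. All the vectors $\bar p_a$ have
their supports in $S_1$. Hence $x_i\ge k$ for $i\in S_1$, whereas
$x_i$ is the number of sets $S_a$ containing $i$ if $i\notin S_1$. It
follows that
\begin{equation}\label{supports}
S_a=\{i: x_i\ge k+1-a\},\qquad a=1,\dots,k,
\end{equation}
and that $\sum\bar p_a$ is the vector $y$ with $y_i=\max(x_i-k,0)$.

Divide $1,\dots,k$ into the maximal blocks $B_1<\dots<B_l$ on which
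$S_a$ is constant, and set $y^h=\sum_{a\in B_h}\bar p_a$. Then
\begin{equation}\label{lengths}
|y^h|=\sum_{a\in B_h}(m-\#S_a),\qquad h=1,\dots,l.
\end{equation}
Write down the indices $1,\dots,n$ in increasing order, repeating $i$
exactly $y_i$ times. By (C1), the vectors $y^1,\dots,y^l$ are obtained
by cutting this list into consecutive pieces of the lengths
\eqref{lengths} and counting the indices in each piece. So they are
determined by $x$.

Consider a block $B_h$ with $e$ elements. By (C2) the vectors
$\bar p_a$, $a\in B_h$, can be enumerated as $z_1,\dots,z_e$ in such a
way that $s_b(z_1)\ge\dots\ge s_b(z_e)\ge s_b(z_1)-1$ for all $b$.
Since their sum is $y^h$, we get
\begin{equation}\label{deal}
s_b(z_t)=\left\lceil\frac{s_b(y^h)-t+1}{e}\right\rceil,
\qquad t=1,\dots,e.
\end{equation}
This proves the uniqueness.

For the existence we define $S_a$ by \eqref{supports}, and $y$ as
above. Then $x=y+\sum\one_{S_a}$ and $S(y)\subset S_1$. Each $S_a$ is
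contained in the face $S(x)$ of $K$, so that $\#S_a\le d+1\le m$.
Thus the right hand sides in \eqref{lengths} are nonnegative, and
their sum is $|y|$. We can therefore define $y^1,\dots,y^l$ by cutting
the list.

For each block, \eqref{deal} defines vectors $z_t\in\ZZ_+^n$ with sum
$y^h$ and $|z_t|=|y^h|/e$. Their supports lie in $S_1$. After adding
to them the indicator vector of the common set $S_a$ of the block, we
obtain elements of $\cA$ with support $S_a$. Altogether these elements
have the sum $x$. Two of them from the same block satisfy (C2), and
two from different blocks satisfy (C1).
\end{proof}

\begin{lemma}\label{weight}
There is a function $\omega:\cA\to\RR$ with the following property.
Among all decompositions $x=p_1+\dots+p_k$, $p_a\in\cA$, of a lattice
point $x\in kmK$, the pairwise compatible one is the only one that
minimizes $\sum\omega(p_a)$.
\end{lemma}

\begin{proof}
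It is enough to achieve this for $k=2$. Indeed, in any decomposition
of $x$ we can then replace an incompatible pair by the compatible pair
with the same sum, and this lowers the total weight. Set
\begin{align*}
\omega_1(p)&=-\#S(p),&
\omega_3(p)&=-\#S(p)\sum_{i=1}^n i\,\bar p_i,\\
\omega_2(p)&=-(\#S(p))^2,&
\omega_4(p)&=\sum_{0\le a<b\le n}\bigl(s_b(p)-s_a(p)\bigr)^2.
\end{align*}
Fix a lattice point $x\in2mK$. Among the decompositions $x=p+q$ we
minimize $\omega_t(p)+\omega_t(q)$ successively for $t=1,2,3,4$, and
show that exactly the compatible pair remains. Since there are only
finitely many $x$, the function
$\omega=\omega_1+\epsilon\omega_2+\epsilon^2\omega_3+\epsilon^3\omega_4$
then has the desired property for small $\epsilon>0$. Let $S_1,S_2$
and $y$ be as in the proof of Lemma \ref{unique}.

We always have $S(p)\cup S(q)=S_2$ and $S(p)\cap S(q)\subset S_1$. So
$\omega_1$ selects the pairs with $S(p)\cap S(q)=S_1$. Among them
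$\omega_2$ selects those with nested supports, say $S(p)=S_1$ and
$S(q)=S_2$. For these pairs $\bar p+\bar q=y$ and $|\bar q|=m-\#S_2$.
Up to a constant, the sum for $\omega_3$ is therefore
$$
-(\#S_2-\#S_1)\sum_i i\,\bar q_i.
$$
If $S_1\neq S_2$, it is minimal exactly when $\bar q$ receives the
largest indices of the list of $y$, and this is (C1).

If $S_1=S_2$, the sum for $\omega_3$ is constant. Set
$\delta_b=s_b(p-q)$. Up to a constant, the sum for $\omega_4$ is
$\frac12\sum_{a<b}(\delta_b-\delta_a)^2$. The parity of
$\delta_b-\delta_a$ depends only on $x$, and the compatible pair has
$|\delta_b-\delta_a|\le1$ for all $a,b$. Thus it is a minimizer, and
every minimizer satisfies the same inequalities. As $\delta_0=0$, they
imply that all $\delta_b$ lie in $\{0,1\}$ or all lie in $\{0,-1\}$.
This is (C2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{quad}]
Call a subset $Q\subset\cA$ \emph{admissible} if its elements are
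pairwise compatible. Their supports form a chain, and so
$\conv(Q)\subset mK$. We claim that the sets $\conv(Q)$ form the
desired triangulation.
\medskip

\noindent\textbf{Step 1.} Clearing denominators in Lemma \ref{unique},
we see that every rational point of $mK$ is, in exactly one way, a
convex combination of an admissible set with positive rational
coefficients. Consequently the admissible sets are affinely
independent, their convex hulls cover $mK$, and
$$
\conv(Q)\cap\conv(Q')=\conv(Q\cap Q')
$$
for admissible $Q,Q'$. (All three statements can be tested on rational
points.) So we have a triangulation. It is flag by definition.

Let $x\in L_m\cap\RR_+Q$. By the uniqueness just stated, the
decomposition of $x$ given by Lemma \ref{unique} uses only elements of
$Q$. Hence $Q$ generates the monoid $L_m\cap\RR_+Q$, and therefore the
group $L_m\cap\RR Q$. Thus the triangulation is unimodular.
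\medskip

\noindent\textbf{Step 2.} Extend the function $\omega$ of Lemma
\ref{weight} affinely over each simplex, and let $F\in K$. By that
lemma, the value of $\omega$ at a rational point $x\in mF$ is the
minimum of $\sum\lambda_p\omega(p)$ over all rational convex
combinations $x=\sum\lambda_pp$ with $p\in\cA\cap mF$. So $\omega$ is
convex on $mF$.

If $p,q\in\cA\cap mF$ lie in a common domain of linearity, then
$\omega(p)+\omega(q)=2\omega((p+q)/2)$, and Lemma \ref{weight} shows
that $p$ and $q$ are compatible. The domains of linearity are
therefore simplices of the triangulation, which is thus regular.
\medskip

\noindent\textbf{Step 3.} To a point $p\in\cA$ with support
$\{i_1<\dots<i_e\}$ we assign the color
$$
\biggl(e,\ \sum_{t=1}^e t\,p_{i_t}\bmod e\biggr).
$$
There are at most $1+2+\dots+(d+1)=\binom{d+2}2$ colors. Let $p\neq q$
be compatible. In case (C1) their colors differ in the first entry. In
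case (C2) we have
$$
\sum_{t=1}^e t\,(p_{i_t}-q_{i_t})=-\sum_{t=1}^{e-1}s_{i_t}(p-q),
$$
since $|p|=|q|$. The $e-1$ partial sums on the right are $0$ or $1$,
and not all of them vanish. So their sum is not divisible by $e$, and
the colors differ in the second entry.
\end{proof}

\section{The upper bounds}\label{upper}

A \emph{layer} on $N$ inputs is a set of pairwise disjoint ordered
pairs $(i,j)$ of distinct elements of $\{1,\dots,N\}$. It acts on the
subsets of $\{1,\dots,N\}$ by the composition of the commuting maps
$\gamma_{ij}$. On indicator vectors, $\gamma_{ij}$ is the comparator
that puts the larger of the two entries in position $i$ and the
smaller in position $j$. A \emph{sorting network of depth $r$} is a
sequence of $r$ layers whose composition maps every
$A\subset\{1,\dots,N\}$ to $\{1,\dots,\#A\}$. We use the following
theorem \cite{AKS}.

\begin{theorem}[Ajtai, Koml\'os and Szemer\'edi]\label{aks}
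There is an absolute constant $\alpha$ such that for every $N\ge2$
there exists a sorting network on $N$ inputs of depth at most
$\alpha\log_2N$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tcomplex}]
Set $N=\binom{d+2}2$. Proposition \ref{quad} gives a regular, flag,
unimodular triangulation of $mK$, colored by $1,\dots,N$. The color
$0$ is not yet used. We apply Lemma \ref{key} $r+1$ times.

The first round is $(0,1),\dots,(0,N)$. It maps every nonempty set of
colors to a set of the same cardinality that contains $0$.

Each of the other $r$ rounds is made from a layer of the sorting
network. We first list the pairs of the layer. Then we list the pairs
$(0,j)$ for those $j\in\{1,\dots,N\}$ that have not occurred as a
second entry. This is a round because the pairs of the layer are
disjoint. If $0\in A$, then $\gamma_{0j}(A)=A$ for all $j$. So the
round keeps $0$ in $A$ and acts on $A\setminus\{0\}$ as the layer
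does.

The composition of all $r+1$ rounds therefore maps every set of $e+1$
colors to $\{0,\dots,e\}$. By Lemma \ref{key} we end with a regular,
flag, unimodular triangulation of $cK$, $c=2^{r+1}m$. For every face
$F$ of dimension $e$, all its $e$-simplices in $cF$ have the set of
colors $\{0,\dots,e\}$. Each vertex in $cF$ belongs to such a simplex,
and the theorem follows.
\end{proof}

With the networks of Theorem \ref{aks} we obtain
$$
\ff_d\le b_d=2^{r+1}(d+1)\le2(d+1)\binom{d+2}2^{\alpha}.
$$
In view of Remark \ref{transfer} this completes the proof of Theorem
\ref{tmain}.

The bound $\ff_d\le2^d$ needs neither Section \ref{few} nor Theorem
\ref{aks}.

\begin{proposition}\label{power}
If $\dim K=d\ge1$, then $2^dmK$ has a foldable unimodular
triangulation for every integer $m\ge1$.
\end{proposition}

\begin{proof}
Start with a unimodular triangulation of $mK$, for example the
edgewise subdivision \cite[Ch.~III]{KKMS}, and give its vertices
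distinct colors $0,\dots,N$. For $k=0,\dots,d-1$ apply Lemma \ref{key}
with the round
$$
(k,k+1),\dots,(k,N),\ (0,1),\dots,(0,k).
$$
This round fixes all sets $\{0,\dots,e\}$. If $A$ contains
$0,\dots,k-1$ and at least one further color, then its image contains
$0,\dots,k$.

After these $d$ rounds, an $e$-simplex in $2^dmF$, $e=\dim F$, has the
colors $0,\dots,e$ if $e<d$. If $e=d$, it has the colors
$0,\dots,d-1$ and one more. In particular, no simplex has two vertices
with colors $\ge d$. So all these colors can be replaced by $d$.
\end{proof}

\section{Lower bounds}\label{lower}

The following two propositions complete the proof of Theorem
\ref{tbounds}. The first shows that the factor $d+1$ in Proposition
\ref{quad} cannot be lowered to $(d+1)/2$, even if $\binom{d+2}2$ is
replaced by an arbitrary function of $d$.

\begin{proposition}\label{ramsey}
Let $c,d,N$ be positive integers with $2c\le d+1$. Then there is a
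$d$-dimensional complex $K$ such that no unimodular triangulation of
$cK$ can be colored with $N$ colors.
\end{proposition}

\begin{proof}
Let $K$ consist of all subsets of $\{1,\dots,n\}$ with at most $d+1$
elements, and suppose that a unimodular triangulation of $cK$ has been
colored with $N$ colors. All lattice points of $cK$ are vertices of
it. By Ramsey's theorem, if $n$ is large enough in terms of $c$ and
$N$, there is a set $F$ of $2c$ indices such that all the points
$\one_S$ with $S\subset F$ and $\#S=c$ have the same color.

The set $F$ is a face of $K$, and $\frac12\one_F$ lies in a unimodular
simplex of the triangulation. Its barycentric coordinates with respect
to this simplex belong to $\frac12\ZZ$. As it is not a lattice point,
it is the midpoint of an edge. The end points $p,q$ of this edge
satisfy $p+q=\one_F$. Hence they are the indicator vectors of
complementary $c$-element subsets of $F$, and they have the same
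color. This is a contradiction.
\end{proof}

\begin{proposition}\label{parity}
Let $K$ be the boundary complex of a $(d+1)$-simplex. If $c$ and $d$
are odd, then $cK$ has no foldable unimodular triangulation.
\end{proposition}

\begin{proof}
A unimodular triangulation of the $d$-sphere $cK$ has $(d+2)c^d$
simplices of dimension $d$, an odd number. Suppose it is colored by
$0,\dots,d$. Then every $d$-simplex has exactly one facet without the
color $0$, and every such facet lies in exactly two $d$-simplices.
This would make their number even.
\end{proof}

\end{document}
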